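# A short proof of the Kopparty–Tamo theorem on algebraic expander codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kopparty and Tamo constructed expander codes with Reed–Solomon local codes whose global rate is positive for every local rate $r\in(0,1)$. We give a short, self-contained proof of their theorem for the same codes. It covers both of their instantiations and every global degree bound at once. The main observation is that Reed–Solomon constraints of rate $k/p$ on the cosets of an additive group define the kernel of $\partial^k$, where $\partial$ is a linear combination of translations and $\partial^p=0$. These constraints therefore retain at least a $k/p$ fraction of the dimension of every translation-invariant space. The proof also improves the rate bound from $r^{2m+1}/(2m+1)!$ to $r^{m+2}/(m+1)!$.

## 1. The codes and the theorem

### The codes

Let $q$ be a power of a prime $p$, and let $\mathbb F\supseteq\mathbb F_q$ be a finite field. Choose

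- a subgroup $H\le\mathbb F_q^\times$ of order $|H|=\gamma(q-1)>q/p$;
- an additive subgroup $G\le\mathbb F$ of order $p^m$, $m\ge1$, whose $\mathbb F_q$-span $S$ has dimension $m$;
- a point $\alpha\in\mathbb F\setminus S$.

Put
$$\Omega=\{h\alpha+s: h\in H,\ s\in S\},\qquad n=|\Omega|=q^m|H|.$$
Call the sets $x+G$ and $Hx$, for $x\in\Omega$, *blocks*. Let $\Gamma$ be the bipartite graph whose vertices are the blocks and whose edges are the points $x\in\Omega$, with $x$ joining $x+G$ to $Hx$. Its degrees are $|G|$ and $|H|$. Let $T$ be its biadjacency matrix divided by $\sqrt{|G||H|}$, and let $\sigma$ be the second largest singular value of $T$.

The *degree* of a function on a set $B\subseteq\mathbb F$ is the degree of the unique polynomial of degree less than $|B|$ that agrees with it on $B$. For $0<r<1$ and $1\le D\le n$, define
$$\mathcal C_{r,D}=\{f\in\mathbb F^\Omega:\ f\text{ has degree}<D\text{ on }\Omega\text{, and degree}<r|B|\text{ on every block }B\}.$$

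For $D=n$ the first condition is vacuous. So $\mathcal C_{r,n}$ is exactly the Tanner code on $\Gamma$ with Reed–Solomon local codes of dimension $\lceil r|B|\rceil$. The multiplication property is immediate: if $r+r'<1$, coordinatewise products of words of $\mathcal C_{r,n}$ and $\mathcal C_{r',n}$ lie in $\mathcal C_{r+r',n}$. Gaussian elimination gives a generator matrix of $\mathcal C_{r,D}$ in $\mathrm{poly}(n)$ field operations.

For $m\ge2$ we have the following instances.

**(I)** $q=p^m$, $H=\mathbb F_q^\times$ (so $\gamma=1$), and $G$ is the set of roots of $X^q+X^p+X$.

**(II)** $q=p^{m+1}$, $H$ has a fixed index $1/\gamma$ dividing $p-1$, and $G=\mathbb F_{p^m}$.

**(III)** $q$ and $H$ are as in (I) or (II), $\mathbb F=\mathbb F_q(\theta)$ has degree $m+1$ over $\mathbb F_q$, $G=\operatorname{Span}_{\mathbb F_p}(1,\theta,\dots,\theta^{m-1})$, and $\alpha=\theta^m$.

Instances (I) and (II), with $\mathbb F$ large enough to contain $G$ and $\alpha$, are those of Kopparty and Tamo [KT]. Section 4 checks that they satisfy our hypotheses, that $\Omega$ is a regular orbit of $\langle G,H\rangle\le\mathrm{AGL}(1,\mathbb F)$, and that our definition of the code agrees with theirs. Instance (III) has the same lengths and degrees, needs no splitting field, and has linear alphabet size $q^{m+1}\le 2n/\gamma$.

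### Previous results

Counting constraints, as in Tanner [T] and Sipser–Spielman [SS], gives rate at least $2r-1$ when $D=n$. This says nothing for $r\le1/2$.

Fix $m,r,\gamma$, let $p\to\infty$ with $D/n\to\rho\in(0,1]$, and write
$$\Phi_k=\frac{r^k-\max(0,r-\rho)^k}{k!}.$$
The main theorem of [KT] (their §1.2, made precise in Theorems 4.3, 4.7, 5.4 and 5.8) gives relative distance at least $\max(1-\rho,(1-r)^2)-o(1)$. Its rate and expansion bounds are compared with ours below.

| | Asymptotic rate, [KT] | Asymptotic rate, here | $\sigma^2$, [KT] | $\sigma^2$, here |
|---|---|---|---|---|
| (I) | $\Phi_{2m+1}$ | $r\,\Phi_{m+1}$ | $\frac1p+\frac1{q-1}$ | $\frac1p$ |
| (II) | $r\gamma^{2m}\Phi_{2m+1}$ | $r\gamma^m\Phi_{m+1}$ | $\frac1p+\frac{\sqrt q}{\gamma(q-1)}$ | the same |

The rate is the difficult part. The proof in [KT] introduces a base-$u$ degree and proves it subadditive. Then, separately for each instance, it computes the base degrees of all Frobenius powers of the subspace polynomial of $G$, isolates the dominant base-$p$ digits, passes to a limiting polytope, and computes its volume.

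I know of no other proof of this theorem. Elishco and Tamo [ET] use it with the original rate bound. Other Tanner codes with low-rate algebraic local codes or a multiplication property appear in [DLZ, GL, GTZ, TZ, L], some with constant locality. Those works analyse different codes.

### The result

Let $N(z)$ be the number of $(m+1)$-tuples of nonnegative integers with sum less than the integer $z$. Thus $N(z)=\binom{z+m}{m+1}$ for $z\ge1$, and $N(z)=0$ for $z\le0$.

**Theorem.** *Let $t=\lceil r|H|\rceil$ and $d=\lfloor D/q^m\rfloor$. For every prime $p$ and all $G,H,\alpha$ as above:*

**(a)** $\displaystyle \dim\mathcal C_{r,D}\ge\frac{\lfloor rp\rfloor}{p}\bigl(N(t)-N(t-d)\bigr).$

**(b)** $\displaystyle \sigma^2\le\min\Bigl(\frac1{\gamma p},\ \frac1p+\frac{\sqrt q}{|H|}\Bigr).$

**(c)** *The relative distance of $\mathcal C_{r,D}$ is at least $\max\bigl(1-D/n,\ (1-r)(1-r-\sigma)\bigr)$.*

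This contains the theorem of [KT]. Parts (b) and (c) give their expansion and distance bounds. For the rate, $t/q\to r\gamma$, $d/q\to\rho\gamma$ and $n/q^{m+1}\to\gamma$, so (a) gives rate at least $r\gamma^m\Phi_{m+1}-o(1)$. Since
$$\Phi_k=\int_{\max(0,r-\rho)}^r\frac{x^{k-1}}{(k-1)!}\,dx,$$
we have $\Phi_{2m+1}\le\frac{m!\,r^m}{(2m)!}\Phi_{m+1}$. Both rate bounds of [KT] are therefore improved by a factor of at least $(2m)!/m!$. For example, in (I) with $m=2$, $r=1/2$ and $D=n$, the bound rises from $1/3840$ to $1/96$.

For $D=n$ the rate is also bounded below uniformly in $p$. If $p\ge1/r$, use $\lfloor rp\rfloor\ge rp/2$ and $N(t)\ge r|H|(r\gamma q)^m/(m+1)!$ to get rate at least $\gamma^mr^{m+2}/(2(m+1)!)$. If $p<1/r$, the constant words alone give rate $1/n\ge r^{(m+1)^2}$ in (I)–(III).

### What is new

The new step is the Lemma in Section 2 and its use to bound the rate. Together with a count of monomials, it replaces the whole rate analysis of [KT] and treats all instances alike.

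The other ingredients are known. Finding Reed–Muller words in a Tanner code whose blocks are lines is an idea of Dinur, Liu and Zhang [DLZ], also used by Golowich and Lin [GL]. Here it handles only the blocks $Hx$, because the blocks $x+G$ do not lie on $\mathbb F_q$-lines when $m\ge2$. The digit-sum description of Reed–Muller codes is due to Kasami, Lin and Peterson [KLP]. Describing polynomial codes through nilpotent elements of a group algebra goes back to Berman [B]. The expansion proof diagonalizes the same random walk as [KT] and shortens the eigenvalue estimate. The distance argument is the standard one of [SS].

## 2. The rate

**Lemma.** *Let $W\subseteq\mathbb F^\Omega$ be a subspace invariant under translation by $G$, and let $0\le k\le p$ be an integer. The functions in $W$ that have degree less than $\frac kp|G|$ on every block $x+G$ form a subspace of dimension at least $\frac kp\dim W$.*

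*Proof.* Put $M=|G|/p=p^{m-1}$. For $f\in\mathbb F^\Omega$ and $x\in\Omega$, interpolate the function $u\mapsto f(x+u)$ on $G$ by a polynomial in $U$ of degree less than $|G|$. Let $\partial f(x)$ be its coefficient of $U^M$. (This is the $M$-th Hasse derivative, taken on each block separately.)

By Lagrange interpolation,
$$\partial f(x)=\sum_{u\in G}c_u\,f(x+u)$$
with constants $c_u$ independent of $f$ and $x$. Hence $\partial W\subseteq W$.

Suppose $f(x)=x^j$ on a coset of $G$, where $j=aM+b$ with $0\le a<p$ and $0\le b<M$. Since $M$ is a power of $p$, the interpolating polynomial at a point $x$ of that coset is
$$(x+U)^j=(x^M+U^M)^a(x+U)^b.$$
So on that coset $\partial f=0$ if $a=0$, and otherwise $\partial f(x)=a\,x^{j-M}$ with $a\ne0$ in $\mathbb F$.

Thus, on each coset, $\partial$ kills the functions of degree less than $M$ and lowers every other degree by exactly $M$. It follows that $\partial^p=0$ and that the subspace in the statement is the kernel of $\partial^k$ on $W$.

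Each Jordan block of the nilpotent map $\partial|_W$ has some size $e\le p$, and contributes $\min(e,k)\ge\frac kp e$ to the dimension of this kernel. Summing over the Jordan blocks proves the lemma. ∎

**Proof of (a).** Let $W$ be spanned by the evaluations on $\Omega$ of the monomials $X^i$ with
$$i=i_0+i_1q+\dots+i_mq^m,\qquad i_j\ge0,\qquad i_0+\dots+i_m<t,\qquad i_m<d.$$

*Dimension.* Since $t<q$, the $i_j$ are the base-$q$ digits of $i$. The exponents are therefore distinct and less than $dq^m\le D\le n$. So the evaluations are linearly independent and have degree less than $D$ on $\Omega$. Of the $N(t)$ tuples with sum less than $t$, exactly $N(t-d)$ have $i_m\ge d$. Hence $\dim W=N(t)-N(t-d)$.

*The blocks $Hx$.* For $h\in H$ we have $h^q=h$, so
$$(hx)^i=x^i\,h^{i_0+\dots+i_m}.$$
Hence every function in $W$ has degree at most $t-1<r|H|$ on $Hx$.

*The blocks $x+G$.* For $u\in G$, the expansion of
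$$(X+u)^i=\prod_{j=0}^m\bigl(X^{q^j}+u^{q^j}\bigr)^{i_j}$$
involves only exponents whose digits are at most those of $i$. So $W$ is invariant under translation by $G$. The Lemma with $k=\lfloor rp\rfloor$ gives a subspace of $W$, of dimension at least $\frac{\lfloor rp\rfloor}p\dim W$, whose members have degree less than $r|G|$ on every block $x+G$. This subspace lies in $\mathcal C_{r,D}$. ∎

## 3. Expansion and distance

**Proof of (b).** Each block $Hx$ equals $H(\alpha+s)$ for exactly one $s\in S$. The two-step random walk on $\Gamma$ leaves this vertex along an edge $h(\alpha+s)$ and continues along the edge
$$h(\alpha+s)+u=h(\alpha+s+h^{-1}u),$$
with $h\in H$ and $u\in G$ uniform and independent. It is therefore the walk $s\mapsto s+h^{-1}u$ on the abelian group $S$. Its eigenvectors are the characters $\chi$ of $S$, and $\sigma^2$ is the largest eigenvalue belonging to a nontrivial character.

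Replacing $h^{-1}$ by $h$ and averaging over $u$ first, the eigenvalue of $\chi$ is
$$\mathbb E_{h}\,\mathbb E_u\,\chi(hu)=\frac{|K\cap H|}{|H|},\qquad\text{where } K=\{c\in\mathbb F_q:\chi\text{ is trivial on }cG\}.$$
The set $K$ is an additive subgroup of $\mathbb F_q$. It is proper when $\chi$ is nontrivial, because the sets $cG$ generate $S$. As $0\notin H$,
$$\sigma^2\le\frac{q/p-1}{\gamma(q-1)}\le\frac1{\gamma p}.$$

This already gives $\sigma=O(1/\sqrt p)$. The second bound is needed only to match the constant of [KT] in (II), and follows from a classical use of Parseval's identity. Choose a nontrivial additive character $\psi$ of $\mathbb F_q$ that is trivial on $K$, and put $\eta(c)=\sum_{h\in H}\psi(ch)$. The function $\eta$ is constant on cosets of $H$, and $\sum_{c\in\mathbb F_q}|\eta(c)|^2=q|H|$. Hence $|\eta(c)|\le\sqrt q$ for $c\ne0$, and
$$|K\cap H|\le|H\cap\ker\psi|=\frac1p\sum_{c\in\mathbb F_p}\eta(c)\le\frac{|H|}p+\sqrt q.\qquad∎$$

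**Proof of (c).** A nonzero codeword has fewer than $D$ zeros, which gives the first bound.

For the second, let $\delta>0$ be its relative weight. Let $a$ and $b$ be the fractions of blocks of the two kinds on which it is not identically zero. On each such block $B$ it has fewer than $r|B|$ zeros, so $a,b\le\delta/(1-r)$.

The expander mixing lemma says that the fraction of edges joining these two vertex sets is at most $ab+\sigma\sqrt{ab}$. (Split each indicator vector into its constant and mean-zero parts and apply $T$.) Every edge in the support of the codeword joins the two sets. Therefore
$$\delta\le\frac{\delta^2}{(1-r)^2}+\frac{\sigma\delta}{1-r},$$
which rearranges to $\delta\ge(1-r)(1-r-\sigma)$. ∎

## 4. These are the codes of Kopparty and Tamo

The Theorem is now proved. It remains to match our description with that of [KT].

**The orbit.** Since $|H|>q/p$, the set $H$ generates $\mathbb F_q$ additively. Let $A\le\mathrm{AGL}(1,\mathbb F)$ be generated by the translations by $G$ and the scalings by $H$. By conjugation, $A$ contains the translation by $hu$ for all $h\in H$ and $u\in G$, and hence all translations by $S$. So
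$$A=\{x\mapsto hx+s:h\in H,\ s\in S\}.$$
A point has trivial stabilizer exactly when it lies outside $S$. Thus our sets $\Omega$ are exactly the regular orbits used in [KT], and $\Gamma$ is their coset graph.

**The hypotheses.** In (I)–(III) we have $|H|\ge(q-1)/(p-1)>q/p$ and $|G|=p^m$; in (I) the latter holds because the trinomial is additive with derivative $1$. Clearly $\dim_{\mathbb F_q}S\le m$, with equality in (III).

In (I) and (II), every $u\in G$ satisfies $u^q=L(u)$, where $L=-X^p-X$ and $L=X^p$ respectively. Since $L\in\mathbb F_p[X]$, the map $x\mapsto x^{q^j}$ agrees on $G$ with the $j$-th iterate of $L$, which has degree $p^j$. For $0\le j<m$ these degrees are distinct and less than $|G|$. So we have $m$ maps $S\to\mathbb F$ that are $\mathbb F_q$-linear and linearly independent over $\mathbb F$. The $\mathbb F$-space of all $\mathbb F_q$-linear maps $S\to\mathbb F$ has dimension $\dim_{\mathbb F_q}S$, so $\dim_{\mathbb F_q}S=m$.

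**The message space.** Let $w$ be $\prod_{u\in G}(X-u)$ or $X^{|H|}$, and let $\ell=\deg w$. Every polynomial $f$ of degree less than $n$ can be written uniquely as
$$f=\sum_{j<\ell}X^jF_j(w),\qquad\deg F_j<n/\ell.$$
The code of [KT] evaluates on $\Omega$ those $f$ of degree less than $D$ such that, for both choices of $w$, $F_j=0$ for all $j\ge r\ell$. This is their condition $\deg_w f<r\ell$.

The polynomial $w$ is constant on each of the $n/\ell$ blocks of the corresponding kind. Its values on different blocks are distinct, since it takes no value more than $\ell$ times. On the block where $w=\lambda$, the polynomial $f$ agrees with $\sum_{j<\ell}F_j(\lambda)X^j$. So $f$ has degree less than $r\ell$ on all these blocks exactly when each $F_j$ with $j\ge r\ell$ vanishes at all $n/\ell$ values $\lambda$, that is, when each such $F_j$ is zero. The two definitions agree.

## References

[B] S. D. Berman, On the theory of group codes, *Cybernetics* 3 (1967).

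[DLZ] I. Dinur, S. Liu and R. Y. Zhang, New codes on high dimensional expanders, CCC 2025; arXiv:2308.15563.

[ET] O. Elishco and I. Tamo, Quantum codes with transversal $CCZ$ gates and sublinear $Z$-stabilizers, arXiv:2606.22472.

[GL] L. Golowich and T.-C. Lin, Quantum LDPC codes with transversal non-Clifford gates via products of algebraic codes, STOC 2025.

[GTZ] L. Golowich, I. Tamo and G. Zhu, Improved transversal non-Clifford gates from cup products, arXiv:2609.27801.

[KLP] T. Kasami, S. Lin and W. W. Peterson, New generalizations of the Reed–Muller codes, Part I: Primitive codes, *IEEE Trans. Inform. Theory* 14 (1968).

[KT] S. Kopparty and I. Tamo, Algebraic expander codes, arXiv:2603.24788.

[L] A. Li, Good multiplicative locally testable codes from coset complexes over matrix algebras, arXiv:2612.16305.

[SS] M. Sipser and D. A. Spielman, Expander codes, *IEEE Trans. Inform. Theory* 42 (1996), 1710–1722.

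[T] R. M. Tanner, A recursive approach to low complexity codes, *IEEE Trans. Inform. Theory* 27 (1981), 533–547.

[TZ] S. J. S. Tan and G. Zhu, Addressable transversal CCZ gates on almost good quantum LDPC codes and nearly optimal magic state protocols, arXiv:2611.23762.
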